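\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate]{label=\upshape(\arabic*)}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{introtheorem}{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\op}{\mathrm{op}}
\newcommand{\sS}{\mathsf S}
\newcommand{\cD}{\mathcal D}
\DeclareMathOperator{\supp}{Supp}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\gldim}{gldim}

\title{Reflection Hopf algebras of graded extensions}
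\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when a semisimple Hopf algebra has Artin--Schelter regular invariants on an Artin--Schelter regular domain that is decomposed, compatibly with the action, as an extension of graded domains or as a twisted tensor product of regular ones. For an inner faithful action this happens exactly when both factors are free over their invariants and the dimension of the Hopf algebra is the product of the dimensions of its images on the factors. The criterion of Ait Mohamed and El-Baz for dual reflection groups of graded Ore extensions is the case of a commutative Hopf algebra and a polynomial fibre in one variable. For group gradings, their compatibility hypothesis can be replaced by a factorization of Hilbert series. We also prove that the Artin--Schelter Gorenstein and regular properties descend along every noetherian extension, and that regularity of invariants passes to flat regular subalgebras and to regular quotient domains. Examples show that the criterion fails if the fibre is only prime or is not an algebra.
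\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group of linear automorphisms of a complex vector space $V$. By the theorem of Shephard, Todd and Chevalley \cite{ST,Che}, the invariants of $G$ form a polynomial ring exactly when $G$ is generated by pseudo-reflections. Suppose that $G$ preserves a subspace $V'$, and let $G'$ and $G''$ be its images on $V'$ and $V/V'$. A pseudo-reflection acts trivially on one of these two spaces. Hence $G$ is a reflection group if and only if $G'$ and $G''$ are reflection groups and
\begin{equation}\label{e:classical}
|G|=|G'|\,|G''|.
\end{equation}
The subject of this paper is the noncommutative form of this splitting principle. There a Hopf algebra replaces the group, so one cannot argue with individual reflections, and the algebra need not split.

Polynomial rings are replaced by Artin--Schelter (AS) regular algebras \cite{AS}. A semisimple Hopf algebra $H$ acting homogeneously and inner faithfully on a noetherian AS regular domain $B$ is a \emph{reflection Hopf algebra} if $B^H$ is AS regular \cite[Definition 3.2]{KKZ}. An action of the dual group algebra $\kk^G$ is a $G$-grading, and in that case $G$ is called a \emph{dual reflection group}. The general theory is developed in \cite{KKZ,KZ}. Families of examples are constructed in \cite{FKMW,GKMV,Cra}, and the nonabelian dual reflection groups in dimension three are classified in \cite{BR}.

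The closest earlier work is that of Ait Mohamed and El-Baz \cite{AE}, whose first four main results we cite as Theorems A--D. Theorem A says that the AS Gorenstein and AS regular properties pass from a graded Ore extension $B=A[t;\sigma,\delta]$ to $A$. Theorem B concerns a $G$-grading of $B$ for which $A$ is a graded subalgebra with support $K$ and $t$ is homogeneous of $G$-degree $\gamma$. It assumes that $A$ is generated in degree one and that $\deg t=1$. It states that $G$ is a dual reflection group for $B$ exactly when $K$ is one for $A$ and $K\cap\langle\gamma\rangle=\{e\}$. The case $\delta=0$ is due to Buzaglo and Rogalski \cite[Proposition 6.1]{BR}. Theorem C deduces an order formula for iterated Ore extensions. We extend the descent theorem, the criterion and the order formula from Ore extensions to general extensions, and the last two from group gradings to all semisimple Hopf algebras. Generators may have any positive degrees.

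Throughout, $\kk$ is algebraically closed of characteristic zero, except in Theorem \ref{t:descent}, where it is any field. Let $R$ be a graded subalgebra of a connected graded algebra $S$. We call $S$ an \emph{extension of $R$ with fibre $F$} if
\[
S\text{ is free over }R\text{ on both sides},\qquad R_+S=SR_+,\qquad F=S/R_+S.
\]
A graded Ore extension has fibre $\kk[t]$. Other examples are the graded double Ore extensions of \cite{ZZ}, and any $S$ over the subalgebra generated by a regular homogeneous normal element of positive degree.

Our first result is the descent theorem. Its hypothesis \eqref{e:star} holds for every extension, with $n=1$, and also whenever $S$ is a finite $R$-module.

\begin{introtheorem}\label{t:descent}
Let $S$ be a noetherian connected graded algebra which is free on both sides over a graded subalgebra $R$. Suppose that
\begin{equation}\label{e:star}
SR_{\ge n}\subseteq R_+S\quad\text{for some }n\ge1.
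\end{equation}
\begin{enumerate}
\item If $S$ is AS Gorenstein, then so is $R$. If $S$ is AS regular, then so is $R$.
\item Let $S$ be an extension of $R$ with fibre $F$. If $S$ is AS Gorenstein, then so is $F$, and the dimensions and Gorenstein parameters satisfy
\[
\dim S=\dim R+\dim F,\qquad \ell_S=\ell_R+\ell_F.
\]
If $R$ and $F$ are AS regular, then so is $S$.
\end{enumerate}
\end{introtheorem}

For Ore extensions this gives \cite[Theorem A]{AE}, whose proof uses the resolution of length one of $\kk$ over $\kk[t]$. We compare growth rates instead, and so need no information on the fibre. The commutative model is \cite[Theorem 23.4]{Mat}. There are related results for fibrations \cite{FHT}, finite extensions \cite{KKZ0}, double Ore extensions \cite{ZZ} and Hopf--Galois extensions \cite{Zhu}.

Fix a semisimple Hopf algebra $H$. An \emph{$H$-domain} is a noetherian connected graded domain $X$ with a degree-preserving $H$-module algebra structure. Its \emph{Hopf image} $H_X$ is the quotient of $H$ by the largest Hopf ideal annihilating $X$, so the action is inner faithful when $H_X=H$. We call $X$ \emph{cofree} if it is a free $X^H$-module on both sides. An AS regular $H$-domain $X$ is cofree if and only if $X^H$ is AS regular, that is, if and only if $H_X$ is a reflection Hopf algebra for $X$ (Corollary \ref{c:cofree}). Our main result is the analogue of \eqref{e:classical}.

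\begin{introtheorem}\label{t:main}
Let $A$, $B$ and $F$ be $H$-domains satisfying one of the following conditions.
\begin{itemize}
\item[\upshape(E)] $B$ is an extension of the $H$-stable subalgebra $A$ with fibre $F$.
\item[\upshape(T)] $A$ and $F$ are $H$-stable AS regular graded subalgebras of $B$, and the multiplication $A\otimes F\to B$ is bijective.
\item[\upshape(G)] $H=\kk^G$ for a finite group $G$, and $B\cong A\otimes F$ as $(\mathbb N\times G)$-graded vector spaces.
\end{itemize}
Then $B$ is cofree if and only if $A$ and $F$ are cofree and
\begin{equation}\label{e:order}
\dim H_B=\dim H_A\cdot\dim H_F.
\end{equation}
In this case every simple $H_B$-module is $V\otimes W$ for a unique simple $H_A$-module $V$ and a unique simple $H_F$-module $W$, and $H_B\cong H_A\otimes H_F$ as algebras. Moreover $B^H\cong A^H\otimes F^H$ as graded spaces, and under {\upshape(E)} the algebra $B^H$ is an extension of $A^H$ with fibre $F^H$.
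\end{introtheorem}

Suppose that (E) holds and that $B$ is AS regular. Then $A$ is AS regular by Theorem \ref{t:descent}, and Theorem \ref{t:main} says that $B^H$ is AS regular exactly when $A^H$ is AS regular, $F$ is cofree and \eqref{e:order} holds. The fibre may be singular. The criterion of \cite[Theorem B]{AE} is the case $H=\kk^G$, $F=\kk[t]$, and Corollary \ref{c:ore} states it for arbitrary $H$. The semidirect product found there is replaced by an exact factorization of the category of $H_B$-modules in the sense of Gelaki \cite{Gel}. Even for groups, neither factor need be normal (Example \ref{x:zappa}).

Condition (T) describes the graded twisted tensor products. Condition (G) assumes no relation between the three multiplications, so for dual reflection groups the compatibility with an Ore structure matters only through Hilbert series. For every $H$, the necessity of \eqref{e:order} likewise uses only the graded $H$-module structure (Proposition \ref{p:independent}).

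The proof uses the first two parts of our third result. Its last part is a criterion that requires a stable ideal and no stable subalgebra.

\begin{introtheorem}\label{t:heredity}
Let $B$ be an $H$-domain.
\begin{enumerate}
\item If $B$ is cofree and is free as a left module over an $H$-stable graded subalgebra $A$, then $A$ is a free left $A^H$-module. The same holds on the right.
\item If $B$ is cofree and $I$ is an $H$-stable graded ideal such that $B/I$ is a domain, then $B/I$ is cofree.
\item Suppose that $B$ and $F=B/I$ are AS regular domains, where $I$ is an $H$-stable graded ideal. Let $B'$ be the sum of the isotypic components of $B$ whose types occur in $F$. Then $B'$ is a subalgebra, and $B^H$ is AS regular if and only if $F^H$ and $B'$ are AS regular and $I\cap B'=I^HB'=B'I^H$.
\end{enumerate}
\end{introtheorem}

For a group action, $B'$ is the ring of invariants of the subgroup acting trivially on $F$. So (3) is an analogue, for stable subspaces, of Steinberg's theorem on pointwise stabilizers \cite[Theorem 1.5]{Ste}.

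Our fourth result is the order formula for iterated extensions.

\begin{introtheorem}\label{t:tower}
Let $B$ be an $H$-domain on which $H$ acts inner faithfully. Let
\[
\kk=B^{(0)}\subseteq B^{(1)}\subseteq\cdots\subseteq B^{(n)}=B
\]
be $H$-stable graded subalgebras such that each $B^{(i)}$ is an extension of $B^{(i-1)}$ whose fibre $F_i$ is a domain.
\begin{enumerate}
\item We have $\dim H\le\prod_i\dim H_{F_i}$, and $B$ is cofree if and only if equality holds and every $F_i$ is cofree.
\item Suppose that each $F_i$ is a commutative polynomial ring generated in degree one. Then $B$ is AS regular and $H_{F_i}=\kk G_i$ for a finite linear group $G_i$. The algebra $B^H$ is AS regular if and only if every $G_i$ is generated by pseudo-reflections and $\dim H=\prod_i|G_i|$. In this case $H\cong\kk[G_1\times\cdots\times G_n]$ as algebras, and $B^H$ has Hilbert series $\prod_j(1-s^{d_j})^{-1}$, where the $d_j$ are the degrees of the reflection group $\prod_iG_i$.
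\end{enumerate}
\end{introtheorem}

When every $F_i$ has one variable and $H=\kk^G$, this is the order formula of \cite[Theorem C]{AE}. The complete intersection property of \cite[Theorem D]{AE} does not carry over. It fails for the symmetric group $S_3$ acting on an Ore extension of $\kk[x,y]$ (Example \ref{x:s3}).

\subsection*{Organization of the paper}
Section \ref{s:prelim} collects the results that we quote. Theorem \ref{t:descent} is proved in Section \ref{s:descent}, and Section \ref{s:ranks} contains an auxiliary rank formula. Theorems \ref{t:heredity}, \ref{t:main} and \ref{t:tower} are proved in Sections \ref{s:heredity}, \ref{s:main} and \ref{s:ore}. Section \ref{s:limits} gives counterexamples to stronger statements and records two questions that we leave open.

\section{Preliminaries}\label{s:prelim}

In this section we set up notation and state the facts used later. Noetherian means noetherian on both sides. Modules over graded algebras are graded, and they are right modules unless stated otherwise. We put $M(j)_n=M_{j+n}$ and write $h_M(s)=\sum_n(\dim M_n)s^n$ for the Hilbert series.

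A connected graded algebra $R$ is \emph{AS Gorenstein} of dimension $\dim R=d$ and parameter $\ell_R$ if, on each side, it has injective dimension $d$, $\Ext^d_R(\kk,R)\cong\kk(\ell_R)$, and $\Ext^i_R(\kk,R)=0$ for $i\ne d$. It is \emph{AS regular} if it also has finite global and Gelfand--Kirillov dimensions.

For bounded below modules we use the graded Nakayama lemma and minimal free resolutions. In particular $\pd M=\sup\{i\mid\Tor_i^R(M,\kk)\ne0\}$, projective modules are free, and $\gldim R=\pd\kk$ on either side. Let $R$ be noetherian and connected graded. A nonzero finitely generated module $M$ with $\pd M=p<\infty$ has $\Ext^p_R(M,R)\neq0$. We also need the following results.

\begin{enumerate}[label=\upshape(P\arabic*)]
\item\label{P1} The series $h_R(s)$ converges for $0<s<1$ \cite[Theorem 0.1]{SZ}.
\item\label{P2} If $R$ has finite injective dimension on both sides, then $M\mapsto M^\vee=\RHom_R(M,R)$ is a duality between the bounded derived categories of finitely generated right and left modules \cite[\S3]{Ye}.
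\item\label{P3} If $R$ is AS Gorenstein of dimension $d$ and $M$ is finitely generated, then $\Ext^i_R(M,R)$ is naturally the graded dual of the local cohomology $H^{d-i}_{\mathfrak m}(M)$, up to a shift and a twist by an automorphism. For a bimodule that is finitely generated on both sides, the left and right local cohomology agree as bimodules. See \cite[\S4]{YZ} and \cite[Corollary 4.8 and Theorem 5.1]{VdB}. Consequently, for a graded ideal $J$, the bimodule $\Ext^i_R(R/J,R)$ is a twist of $\Ext^i_{R^{\op}}(R/J,R)$, and so is finitely generated as a right $R/J$-module.
\item\label{P4} If $R\subseteq S$ are noetherian AS regular algebras and $S$ is a finite $R$-module on both sides, then the local cohomology of $S$ is the same over $R$ and over $S$ \cite[Lemma 8.2 and Theorem 8.3]{AZ}.
\end{enumerate}

We write $\Delta(h)=h_1\otimes h_2$, $\varepsilon$ and $\sS$ for the coproduct, counit and antipode of $H$. The dual $H^*$ is semisimple and $\sS^2=\mathrm{id}$ \cite{LR}. The Drinfeld double of $H$ is semisimple, and its modules are the Yetter--Drinfeld modules \cite[\S\S10.3 and 10.6]{Mon}. If $H$ acts on a division algebra $D$, then $D\#H$ is semisimple artinian \cite[Theorem 7.4.2]{Mon}. If $X$ is an $H$-domain, then $X^H$ is noetherian and $X$ is a finite $X^H$-module on both sides \cite[Corollary 4.3.5 and Theorem 4.4.2]{Mon}, and the action extends to the division ring of fractions $Q(X)$ \cite[Theorem 2.2]{SVO}. Passing to $X^{\op}$ and $H^{\mathrm{cop}}$ exchanges left and right.

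For a simple $H$-module $V$ put $X_V=\Hom_H(V,X)$, and let $\supp X$ be the set of isomorphism classes of those $V$ with $X_V\neq0$. For a set $\mathcal C$ of simple modules, $X[\mathcal C]$ is the sum of the corresponding isotypic components. Evaluation is an isomorphism of $X^H$-bimodules
\[
\bigoplus_{V\in\mathcal C}V\otimes X_V\cong X[\mathcal C].
\]
So $X$ is cofree exactly when all the $X_V$ are free on both sides. We call $\mathcal C$ \emph{closed} if it contains the trivial module and is closed under duals and constituents of tensor products. Adjunction gives the following rule for a closed set $\mathcal C$ and simple modules $V,W,Z$:
\begin{equation}\label{e:two}
\text{if $Z$ occurs in $V\otimes W$ and two of $V,W,Z$ lie in $\mathcal C$, then so does the third.}
\end{equation}

\section{Descent of the Gorenstein property}\label{s:descent}

In this section we prove Theorem \ref{t:descent} and relate regularity of invariants to freeness. The first lemma is a known consequence of biduality, compare \cite[Theorem 6.3]{Lev} and \cite{Zh}. We give the argument because we have the hypothesis on one side only.

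\begin{lemma}\label{l:chi}
Let $R$ be a noetherian connected graded algebra of finite injective dimension on both sides. If $X^i=\Ext^i_R(\kk,R)$ is finite-dimensional for every $i$, then $R$ is AS Gorenstein.
\end{lemma}

\begin{proof}
Put $Z^i=\Ext^i_{R^{\op}}(\kk,R)$. Let $p\le q$ be the least and greatest indices with $X^i\ne0$, and let $p'\le q'$ be those for $Z^i$. They exist by \ref{P2}. A nonzero finite-dimensional left module $N$ is filtered by shifts of $\kk$, so $\Ext^i_{R^{\op}}(N,R)=0$ for $i\notin[p',q']$. This space is nonzero for $i=p'$ and for $i=q'$, since $N$ has a shift of $\kk$ as a quotient and as a submodule.

By \ref{P2}, the spectral sequence with terms $\Ext^i_{R^{\op}}(X^j,R)$ converges to $\kk$, placed in total degree $i-j=0$. Its corners $(i,j)=(p',q)$ and $(q',p)$ are nonzero and survive. Hence $p\le q=p'\le q'=p$. Call the common value $d$. Then $\Ext^d_{R^{\op}}(-,R)$ is exact on finite-dimensional modules and sends $X^d$ to $\kk$. So $\dim X^d\cdot\dim Z^d=1$, and $X^d\cong\kk(\ell)$ and $Z^d\cong\kk(\ell)$ for the same $\ell$.

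Let $M\ne0$ be finitely generated, and let $m$ be the greatest index with $\Ext^m_R(M,R)\ne0$. By \ref{P2} and the Nakayama lemma,
\[
\Ext^{d-m}_R(\kk,M)\cong\Ext^{-m}_{R^{\op}}(M^\vee,\kk(\ell))\cong\Hom_{R^{\op}}\big(\Ext^m_R(M,R),\kk(\ell)\big)\ne0.
\]
So $m\le d$, and the right injective dimension is $d$. The left side is symmetric.
\end{proof}

\begin{proof}[\textnormal{\bfseries Proof of Theorem \ref{t:descent}}]
The algebra $R$ is noetherian because $S$ is faithfully flat over it on both sides. Let $F$ be the right module $S/R_+S$. Both $F$ and $S/SR_+$ have Hilbert series $h_S/h_R$. For a finitely generated $R$-module $M$, freeness on the two sides gives
\begin{equation}\label{e:base}
\Ext^i_S(M\otimes_RS,S)\cong\Ext^i_R(M,S)\cong S\otimes_R\Ext^i_R(M,R).
\end{equation}

(1) Let $S$ be AS Gorenstein. By \eqref{e:base} and its left version, $R$ has finite injective dimension on both sides. Put $X^i=\Ext^i_R(\kk,R)$. By \eqref{e:base}, the Hilbert series of $\Ext^i_S(F,S)$ is $h_Fh_{X^i}$. We bound this series in a second way.

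Put $\bar S=S/SR_{\ge n}S$. By \eqref{e:star}, $F$ is an $\bar S$-module. Since $\bar S$ is a quotient of $(R/R_{\ge n})\otimes_RS$, we have $h_{\bar S}\le h_{R/R_{\ge n}}h_F$ coefficientwise. Consider the change of rings spectral sequence
\[
\Ext^p_{\bar S}\big(F,\Ext^q_S(\bar S,S)\big)\Longrightarrow\Ext^{p+q}_S(F,S).
\]
By \ref{P3} the inner module is finitely generated over $\bar S$, and $F$ has a resolution by finitely generated free $\bar S$-modules. So each term is, as a graded space, a subquotient of a finite sum of shifts of $\bar S$. Hence there is a Laurent polynomial $g_i$ with nonnegative coefficients such that
\[
h_Fh_{X^i}\le g_ih_F
\]
coefficientwise. By \ref{P1} we may evaluate at $0<s<1$ and cancel $h_F(s)$. Letting $s\to1$ gives $\dim X^i\le g_i(1)$. So $R$ is AS Gorenstein by Lemma \ref{l:chi}.

The functor $-\otimes_RS$ carries the minimal free resolution of $\kk$ to that of $F$. So $\gldim R\le\gldim S$, and $R$ is AS regular if $S$ is.

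(2) Under either hypothesis, $R$ is AS Gorenstein and $S$ has finite injective dimension on both sides. For the first hypothesis this follows from (1). For the second, $\pd_S\kk\le\pd_F\kk+\pd_SF=\gldim F+\gldim R$.

Put $d=\dim R$. By \eqref{e:base}, $\Ext^q_S(F,S)=0$ for $q\ne d$, and $Y=\Ext^d_S(F,S)$ is isomorphic to $F(\ell_R)$ as a left module. By \ref{P2}, the right action of $F=\End_S(F)$ on $Y$ identifies $F$ with the ring of all endomorphisms of this left module. Such an endomorphism can send a generator to any element of $Y$, and is determined by that element. So $Y\cong F(\ell_R)$ also as a right $F$-module. For every $F$-module $N$, the change of rings spectral sequence now collapses to
\[
\Ext^{p+d}_S(N,S)\cong\Ext^p_F(N,F)(\ell_R),
\]
and the same holds on the left. This bounds the injective dimension of $F$ by that of $S$ minus $d$. For $N=\kk$ it transfers the Gorenstein condition in both directions, with the stated dimensions and parameters. Finally $h_S=h_Rh_F$, so $S$ has polynomial growth if $R$ and $F$ do.
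\end{proof}

The next two statements are standard, compare \cite[\S1]{KKZ0} and \cite[Lemma 3.3]{KKZ}.

\begin{lemma}\label{l:free}
Let $R\subseteq S$ be noetherian AS regular algebras such that $S$ is a finite $R$-module on both sides and $R$ is a direct summand of the $R$-bimodule $S$. Then $S$ is free over $R$ on both sides.
\end{lemma}

\begin{proof}
By \ref{P3} and \ref{P4}, the local cohomology of $S$ over $R$ lies in a single degree. This degree is $\dim R$, because $R$ is a summand. So $\Ext^i_R(S,R)=0$ for $i>0$ by \ref{P3}. Since $\pd_RS$ is finite, it is zero.
\end{proof}

\begin{corollary}\label{c:cofree}
For an AS regular $H$-domain $X$ the following are equivalent: $X^H$ is AS regular; $X$ is cofree; $X$ is free over $X^H$ on one side.
\end{corollary}

\begin{proof}
Put $R=X^H$. If $R$ is AS regular, then $X$ is cofree by Lemma \ref{l:free}. Suppose that $X$ is a free left $R$-module. As above, $\gldim R\le\gldim X$. The space $\Ext^i_R(\kk,R)$ is a summand of $\Ext^i_R(\kk,X)\cong\Ext^i_X(X/R_+X,X)$, which is finite-dimensional because $X/R_+X$ is. So $R$ is AS regular by Lemma \ref{l:chi}.
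\end{proof}

\section{Supports and ranks}\label{s:ranks}

In this section we show that the support of an $H$-domain $X$ is closed and that a nonzero $X_V$ has rank $\dim V$. For group gradings this is elementary. In general it is a form of the Galois property considered in \cite[Question 3.5]{CEW}, and for PI AS regular algebras it follows from the primeness theorem of Li and Zhu \cite[Theorem 1.4]{LZ}. It serves only as a tool here. We include a proof to keep the paper self-contained, and claim no priority for the statement.

The first lemma is a rigidity argument in the spirit of \cite{ENO,EW}. Its first step is due to Linchenko \cite{Lin}.

\begin{lemma}\label{l:rigid}
Let $\kappa\supseteq\kk$ be a field and $L$ a finite-dimensional $\kappa$-algebra. Let a semisimple Hopf $\kk$-algebra $K$ act on the algebra $L$ by $\kappa$-linear maps. If $\epsilon$ is a central idempotent of $L$ and $p\in K$, then $p\cdot\epsilon$ is algebraic over $\kk$.
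\end{lemma}

\begin{proof}
Let $\lambda_x$ be left multiplication by $x\in L$, and let $\tau(x)$ be its trace over $\kappa$. We have $\lambda_{p\cdot x}=p_1\lambda_x\sS(p_2)$, and $\sS(p_2)p_1=\varepsilon(p)$ since $\sS^2=\mathrm{id}$. So $\tau(p\cdot x)=\varepsilon(p)\tau(x)$, and therefore $\tau((p\cdot x)y)=\tau(x(\sS(p)\cdot y))$. In characteristic zero the kernel of the form $\tau(xy)$ is the Jacobson radical, which is thus $K$-stable. The radical is nilpotent, so we may factor it out and assume that the trace form is nondegenerate.

Let $(a_i)$ and $(b_i)$ be dual bases for this form. The tensor $\sum a_i\otimes b_i\in L\otimes_\kappa L$ is $K$-invariant because the form is, and
\[
\sum a_ib_i=1,\qquad\sum ya_i\otimes b_i=\sum a_i\otimes b_iy\quad(y\in L).
\]
Let $\partial$ be a $\kk$-derivation of $\kappa$. As $K$ is split semisimple over $\kk$, there is a $K$-module $L_0$ with $L\cong\kappa\otimes_\kk L_0$ as a module over $\kappa\otimes K$. Put $\nabla=\partial\otimes1$ and
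\[
c(x,y)=\nabla(xy)-\nabla(x)y-x\nabla(y),\qquad\phi(y)=\sum a_i\,c(b_i,y).
\]
The map $c$ is $\kappa$-bilinear, $\phi$ is $\kappa$-linear, both are $K$-equivariant, and
\[
x\,c(y,z)-c(xy,z)+c(x,yz)-c(x,y)z=0.
\]
Substitute $x=b_i$, multiply on the left by $a_i$ and sum. This gives $c(y,z)=y\phi(z)-\phi(yz)+\phi(y)z$. Hence $\tilde\partial=\nabla+\phi$ is a derivation of $L$ that extends $\partial$ and commutes with $K$.

A derivation kills every central idempotent. So $\tilde\partial$ kills $\epsilon$, and hence also $w=p\cdot\epsilon$. Let $w^m+\sum_{j<m}c_jw^j=0$ be the minimal equation of $w$ over $\kappa$. Applying $\tilde\partial$ gives $\partial(c_j)=0$ for all $j$. An element of $\kappa$ killed by all $\kk$-derivations is algebraic over $\kk$, so every $c_j$ lies in $\kk$.
\end{proof}

\begin{lemma}\label{l:idem}
If $H$ acts on a division algebra $D$, then every central idempotent of $\Lambda=D\#H$ lies in $H$.
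\end{lemma}

\begin{proof}
Let $L$ be the centralizer of $D$ in $\Lambda$, let $Z$ be the centre of $D$, and let $\kappa\subseteq Z$ be the field of elements of $D$ that are central in $\Lambda$. We first show that $\dim_\kappa L<\infty$.

Take a shortest left $D$-linear relation among some elements of $L$, with one coefficient equal to $1$. Commuting it with elements of $D$ shows that all its coefficients lie in $Z$. Hence $\dim_ZL\le\dim H$.

The algebra $L$ is stable under the coaction $d\#h\mapsto d\#h_1\otimes h_2$ and under the Miyashita--Ulbrich action $x\leftharpoonup h=\sS(h_1)xh_2$. These make $L$ a Yetter--Drinfeld module algebra, hence a module algebra over a finite-dimensional semisimple Hopf algebra $H'$, the appropriate version of the double. An element of $L$ is $H'$-invariant when it lies in $D$ and commutes with $H$, so $L^{H'}=\kappa$. The ring $L\#H'$ is left artinian, being a finite-dimensional left $Z$-space. Let $\bar L$ be a simple quotient of the left $L\#H'$-module $L$. An endomorphism of $\bar L$ is determined by the image of $\bar1$. That image is invariant, so it lifts to $\kappa$ by semisimplicity of $H'$. Thus $\bar L$ has endomorphism ring $\kappa$, and $\dim_\kappa\bar L<\infty$ by the Wedderburn--Artin theorem. As $\bar L$ is a nonzero $Z$-space, $[Z:\kappa]$ is finite. Hence so is $\dim_\kappa L$.

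The coaction is a $\kappa$-linear action of $H^*$ on $L$, given by $p\cdot(d\#h)=d\#h_1p(h_2)$. Let $\epsilon$ be a central idempotent of $\Lambda$. By Lemma \ref{l:rigid}, every $p\cdot\epsilon$ is algebraic over $\kk$. Let $\pi\colon\Lambda\to D$ be the action on $1\in D$, so that $\pi=\mathrm{id}\otimes\varepsilon$. For $x,y\in L$ we have $\pi(xy)=\pi(y)\pi(x)$. So $\pi(p\cdot\epsilon)=(\mathrm{id}\otimes p)(\epsilon)$ is an algebraic element of the division algebra $D$, and therefore a scalar. This holds for all $p\in H^*$, so $\epsilon\in H$.
\end{proof}

\begin{proposition}\label{p:rank}
Let $X$ be an $H$-domain.
\begin{enumerate}
\item The set $\supp X$ is closed and consists of the simple $H_X$-modules. In particular
\[
\dim H_X=\sum_{V\in\supp X}(\dim V)^2.
\]
\item For $V\in\supp X$, the module $X_V$ has rank $\dim V$ over $X^H$ on both sides, and
\begin{equation}\label{e:asym}
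h_{X_V}(s)/h_{X^H}(s)=\dim V+O(1-s)\qquad(s\to1^-).
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
Put $R=X^H$ and $D=Q(X)$. The subspace $XQ(R)$ of $D$ is finite-dimensional over $Q(R)$. Left multiplication by a nonzero element of $X$ is injective on it, hence bijective. So $D=X\otimes_RQ(R)$. It follows that $D^H=Q(R)$ and $D_V=X_V\otimes_RQ(R)$. Likewise $D_V=Q(R)\otimes_RX_V$.

The left $\Lambda$-module $D$ is simple, where $\Lambda=D\#H$. Let $\epsilon$ be the primitive central idempotent of $\Lambda$ that acts on it as the identity. By Lemma \ref{l:idem}, $\epsilon\in H$. For a finite-dimensional $H$-module $V$, the space $D\otimes V$ with the diagonal action is a left $\Lambda$-module, and $\epsilon(d\otimes v)=d\otimes\epsilon v$ because $\epsilon$ commutes with $D$. So $\epsilon$ is the identity on $V$ if and only if
\begin{equation}\label{e:trivial}
D\otimes V\cong D^{\oplus\dim V}\quad\text{as }\Lambda\text{-modules}.
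\end{equation}
Property \eqref{e:trivial} holds for the trivial module and is preserved by tensor products. Hence $J=(1-\epsilon)H$ is a bi-ideal. It is a Hopf ideal since $H$ is finite-dimensional \cite{Nic}, and it annihilates $D$.

Let $V$ be a simple $H/J$-module. Then $V^*$ satisfies \eqref{e:trivial}, so $D_V\cong(D\otimes V^*)^H$ has left dimension $\dim V$ over $D^H$. Thus every simple $H/J$-module occurs in $X$, and $H_X=H/J$. This proves (1) and the formula for the left rank. The right rank follows by symmetry.

The right $R$-module $X_V$ is finitely generated and torsion-free of rank $m=\dim V$. Choose independent homogeneous elements $e_1,\dots,e_m\in X_V$. In the graded ring of fractions of $R$, the coordinates of finitely many homogeneous generators have a common homogeneous left denominator $c$. So $\bigoplus e_iR\subseteq X_V\subseteq\bigoplus e_ic^{-1}R$. Hence $ms^N\le h_{X_V}(s)/h_R(s)\le ms^{-N}$ for some $N$ and all $0<s<1$, which gives \eqref{e:asym}.
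\end{proof}

\begin{lemma}\label{l:disjoint}
Let $X\subseteq Y$ be $H$-domains. Elements of $X$ that are right independent over $X^H$ are right independent over $Y^H$.
\end{lemma}

\begin{proof}
Put $D=Q(X)$ and $E=Q(Y)$. Since $D^H=Q(X^H)$, it suffices to show that the $D\#H$-linear map $D\otimes_{D^H}E^H\to E$ is injective. Its source is a direct sum of copies of the simple module $D$, so a nonzero kernel would contain a nonzero invariant. But the invariants of the source form $1\otimes E^H$, on which the map is injective.
\end{proof}

\section{Subalgebras and quotients}\label{s:heredity}

In this section we prove Theorem \ref{t:heredity}. Let $H$ act on a connected graded algebra $A$. An $A$-module $M$ is \emph{equivariant} if it has a graded $H$-action with $h(ma)=(h_1m)(h_2a)$. For a graded $H$-module $V$, the module $V\otimes A$ is projective among equivariant modules, because $H$ is semisimple. Let $M$ be equivariant and bounded below. Choosing $H$-stable spaces of minimal generators gives an equivariant minimal free resolution $V_\bullet\otimes A\to M$. Any two such resolutions are equivariantly homotopy equivalent, so the $H$-modules $V_i$ depend only on $M$.

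We use twice that, over a noetherian domain, $m$ generators of a module of rank $m$ form a basis. Indeed, the module of relations is torsion-free of rank zero.

\begin{proof}[\textnormal{\bfseries Proof of Theorem \ref{t:heredity}}]
Put $R=B^H$.

(1) Let $V_\bullet\otimes A$ be the equivariant minimal resolution of $M=A/A^H_+A$. As $B$ is a free left $A$-module, $V_\bullet\otimes B$ is the equivariant minimal resolution of
\[
M\otimes_AB=B/A^H_+B=(R/A^H_+R)\otimes_RB.
\]
As $B$ is a free left $R$-module, we obtain another such resolution by applying $-\otimes_RB$ to the minimal resolution of $R/A^H_+R$ over $R$. Its generators are invariant. Hence $H$ acts trivially on every $V_i$.

Taking invariants is exact, so $V_\bullet\otimes A^H$ is a free resolution of $M^H=\kk$ over $A^H$. Applying $-\otimes_{A^H}A$ to it returns the resolution $V_\bullet\otimes A$. Therefore $\Tor_1^{A^H}(\kk,A)=0$, and $A$ is a free left $A^H$-module.

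(2) Put $F=B/I$ and let $V\in\supp F$. The maps $B_V\to F_V$ and $R\to F^H$ are surjective. By Proposition \ref{p:rank}, $B_V$ has a basis of $\dim V$ elements, and $F_V$ has rank $\dim V$. So the image of that basis is a basis of $F_V$. This holds on both sides, and $F$ is cofree. It also shows that
\begin{equation}\label{e:ideal}
I_V=B_VI^H=I^HB_V\qquad(V\in\supp F).
\end{equation}

(3) Since $\supp F$ is closed, $B'=B[\supp F]$ is a subalgebra. By \eqref{e:two} it is a summand of the $B'$-bimodule $B$. It is finite over $R$, hence noetherian, and it maps onto $F$.

Suppose that $R$ is AS regular. Then $F^H$ is AS regular by (2) and Corollary \ref{c:cofree}, and \eqref{e:ideal} gives $I\cap B'=I^HB'=B'I^H$. So $F=F^H\otimes_RB'$. Since $B'$ is free over $R$, the module $F$ has finite projective dimension over $B'$. Since $\kk$ has a finite free resolution over $F$, we get $\gldim B'<\infty$.

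Let $p$ be the projective dimension of the left $B'$-module $B$, and put $C=\kk\otimes_RB'$. This right $B'$-module is nonzero and finite-dimensional, so it contains a shift of $\kk$. The functor $\Tor_p^{B'}(-,B)$ is left exact and does not vanish on $\kk$. Hence
\[
\Tor_p^R(\kk,B)\cong\Tor_p^{B'}(C,B)\ne0,
\]
and $p=0$. By symmetry $B$ is free over $B'$ on both sides, and $B'$ is AS regular by Theorem \ref{t:descent}.

Conversely, assume the three conditions. Lift a homogeneous right basis of $F$ over $F^H$ to $B'$, and let $U$ be the span of the lifts. Then $B'=UR+B'I^H$, so $B'=UR$ by the Nakayama lemma. By Proposition \ref{p:rank}, both $\dim U$ and the rank of $B'$ over $R$ equal $\dim H_F$. So $B'$ is a free right $R$-module. By Lemma \ref{l:free}, $B$ is free over $B'$. Hence $B$ is a free right $R$-module, and Corollary \ref{c:cofree} applies.
\end{proof}

\section{Reflection Hopf algebras of an extension}\label{s:main}

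In this section we prove Theorem \ref{t:main}. Throughout, $A$, $B$ and $F$ are $H$-domains with
\begin{equation}\label{e:module}
B\cong A\otimes F\quad\text{as graded }H\text{-modules}.
\end{equation}
This is immediate under (T) and (G). Under (E), choose an $H$-stable graded complement $\tilde F$ of $A_+B$ in $B$. Then $\tilde F\cong F$, and by freeness the multiplications $A\otimes\tilde F\to B$ and $\tilde F\otimes A\to B$ are isomorphisms of $H$-modules. Put
\[
\cD=\supp A\cap\supp F,\qquad d=\sum_{V\in\cD}(\dim V)^2.
\]
The set $\cD$ is closed, and $d=1$ means that it contains only the trivial module.

\begin{lemma}\label{l:order}
We have $\dim H_B\le\dim H_A\cdot\dim H_F$, with equality if and only if $d=1$. In that case $(V,W)\mapsto V\otimes W$ is a bijection $\supp A\times\supp F\to\supp B$, and $B^H\cong A^H\otimes F^H$.
\end{lemma}

\begin{proof}
Let $n_Z$ be the multiplicity of a simple module $Z$ in the $H$-module $H_A\otimes H_F$. By Proposition \ref{p:rank} and \eqref{e:module}, $n_Z>0$ exactly when $Z\in\supp B$. If $Z$ occurs in $V\otimes W$ with $V\in\supp A$ and $W\in\supp F$, then $n_Z\ge\dim V\dim W\ge\dim Z$. Hence
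\[
\dim H_A\cdot\dim H_F=\sum_{Z\in\supp B}n_Z\dim Z\ge\dim H_B.
\]
The trivial module has multiplicity $d$, so equality forces $d=1$.

Conversely let $d=1$. For $V,V'\in\supp A$ and $W,W'\in\supp F$,
\[
\Hom_H(V\otimes W,V'\otimes W')\cong\Hom_H(V'^*\otimes V,W'\otimes W^*).
\]
The two modules on the right can share only the trivial constituent. So this space is one-dimensional if $V\cong V'$ and $W\cong W'$, and zero otherwise. The remaining assertions follow.
\end{proof}

The next proof adapts the classical count of reflections by the second Laurent coefficient of the Molien series \cite{ST}. The first order terms contributed by $A$ and $F$ cancel on the common part of their supports, so that part sees no reflections.

\begin{proposition}\label{p:independent}
If \eqref{e:module} holds and $B$ is cofree, then $d=1$.
\end{proposition}

\begin{proof}
For $V\in\cD$ write
\[
h_{A_V}=(\dim V+\alpha_V)\,h_{A^H},\qquad h_{F_V}=(\dim V+\beta_V)\,h_{F^H},
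\]
and put $\alpha=\sum_{V\in\cD}\alpha_V\dim V$ and $\beta=\sum_{V\in\cD}\beta_V\dim V$. By \eqref{e:asym} all these functions are $O(1-s)$. By \eqref{e:two}, applied to $\supp A$ and to $\supp F$, we have $B[\cD]\cong A[\cD]\otimes F[\cD]$. Also $B^H\cong\bigoplus_{V\in\cD}A_V\otimes F_{V^*}$. Hence
\begin{align*}
\frac{h_{B[\cD]}}{h_{A^H}h_{F^H}}&=(d+\alpha)(d+\beta)=d\,(d+\alpha+\beta)+O\big((1-s)^2\big),\\
\frac{h_{B^H}}{h_{A^H}h_{F^H}}&=\sum_{V\in\cD}(\dim V+\alpha_V)(\dim V+\beta_{V^*})=d+\alpha+\beta+O\big((1-s)^2\big).
\end{align*}
So $p(s)=h_{B[\cD]}/h_{B^H}$ equals $d+O((1-s)^2)$. Since $B[\cD]$ is a finite free $B^H$-module, $p$ is a polynomial with nonnegative coefficients and constant term $1$. As $p'(1)=0$, it is constant. Therefore $d=p(1)=1$.
\end{proof}

\begin{proof}[\textnormal{\bfseries Proof of Theorem \ref{t:main}}]
By Lemma \ref{l:order} and Proposition \ref{p:independent}, equation \eqref{e:order} is equivalent to $d=1$, and it holds if $B$ is cofree. So we assume that $d=1$ and show that $B$ is cofree if and only if $A$ and $F$ are. Note that $h_{B^H}=h_{A^H}h_{F^H}$.

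Consider first (G). A $G$-graded $H$-domain $X$ is cofree if and only if $h_{X_g}/h_{X_e}$ is a power of $s$ for every $g\in\supp X$. The condition is necessary because $X_g$ has rank one. It is sufficient because, for a nonzero $f\in X_g$ of least degree, the subspaces $fX_e$ and $X_ef$ then have the Hilbert series of $X_g$. Since $d=1$, we have $h_{B_{ab}}=h_{A_a}h_{F_b}$ for $a\in\supp A$ and $b\in\supp F$. The equivalence follows.

Now assume (E) or (T), and let $B$ be cofree. Under (E), $A$ and $F$ are cofree by Theorem \ref{t:heredity}(1) and (2). Under (T), $B$ is a free left $A$-module and a free right $F$-module, so $A$ and $F$ are cofree by Theorem \ref{t:heredity}(1) and Corollary \ref{c:cofree}.

Conversely let $A$ and $F$ be cofree. Under (T) put $\tilde F=F$. Choose graded subspaces $U\subseteq A$ and $U'\subseteq\tilde F$ whose bases give right bases of $A$ over $A^H$ and of $F$ over $F^H$. Put $B'=B[\supp F]$. By Lemma \ref{l:order}, $B'=A^H\tilde F$, so
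\[
B=A\tilde F=UA^H\tilde F=UB'.
\]
We claim that $B'=U'B^H$. Under (E), the decomposition $B=\tilde F\otimes A$ gives $B'=\tilde F\otimes A^H$, so $B'/B'A^H_+=F$. The subspace $U'\tilde F^H$ of $B'$ maps onto $F$. Hence $B'=U'\tilde F^HA^H=U'B^H$ by the Nakayama lemma. Under (T), Lemma \ref{l:disjoint} shows that the subspace $U'B^H$ of $B'$ has Hilbert series $h_{U'}h_{B^H}=h_Fh_{A^H}=h_{B'}$. This proves the claim.

So the multiplication $U\otimes U'\otimes B^H\to B$ is surjective. Both sides have Hilbert series $h_Ah_F$, and thus $B$ is a free right $B^H$-module. Left freeness follows by passing to opposite algebras, which under (T) exchanges the roles of $A$ and $F$.

Lemma \ref{l:order} describes the simple $H_B$-modules. It gives $H_B\cong H_A\otimes H_F$, since these semisimple algebras have matrix blocks of the same sizes. Under (E), taking invariants gives $B^H=A^H\otimes\tilde F^H=\tilde F^H\otimes A^H$, and the kernel of $B^H\to F^H$ is $A^H_+B^H=B^HA^H_+$. So $B^H$ is an extension of $A^H$ with fibre $F^H$.
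\end{proof}

\section{Ore extensions and iterated extensions}\label{s:ore}

In this section we specialize Theorem \ref{t:main} to Ore extensions and prove Theorem \ref{t:tower}. Let $A$ be a noetherian AS regular domain, $\sigma$ a graded automorphism and $\delta$ a $\sigma$-derivation of degree $m\ge1$. Then $B=A[t;\sigma,\delta]$, with $\deg t=m$, is a noetherian domain and an extension of $A$ with fibre $\kk[t]$. So it is AS regular by Theorem \ref{t:descent}.

Let $H$ act homogeneously on $B$ and preserve $A$. Then $A_m$ has an $H$-stable complement in $B_m=A_m\oplus\kk t$. After replacing $t$ by some $t+a$, which changes $\delta$ by an inner $\sigma$-derivation, we have $h\cdot t=\gamma(h)t$ for a character $\gamma$ of $H$. Let $r$ be the order of $\gamma$.

\begin{corollary}\label{c:ore}
The algebra $B^H$ is AS regular if and only if $A^H$ is AS regular and none of $\gamma,\dots,\gamma^{r-1}$ occurs in $A$. In this case $\delta=0$ whenever $r>1$, and
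\[
B^H=A^H[t^r;\sigma^r|_{A^H},\delta|_{A^H}].
\]
\end{corollary}

\begin{proof}
The fibre $\kk[t]$ is cofree with support $\{\gamma^j\}$. So the equivalence follows from Theorem \ref{t:main}, Lemma \ref{l:order} and Corollary \ref{c:cofree}. Assume that the conditions hold and that $r>1$. Let $a\in A$ be isotypic of type $V$. Then $ta$ has type $\gamma\otimes V$, which is not in $\supp A$ by \eqref{e:two}. The projection of $B=\bigoplus_jAt^j$ onto $A$ is $H$-linear and sends $ta$ to $\delta(a)$, so $\delta(a)=0$. For every $r$ we have $B^H=\bigoplus_jA^Ht^{rj}$, and the last formula follows.
\end{proof}

Since $A\oplus tA=A\oplus At$, conjugation by $\gamma$ permutes $\supp A$. For $H=\kk^G$ this yields the semidirect product of \cite[Theorem B]{AE}.

\begin{proof}[\textnormal{\bfseries Proof of Theorem \ref{t:tower}}]
Every $B^{(i)}$ is noetherian by faithful flatness, so $B^{(i)}$ and $F_i$ are $H$-domains. Lemma \ref{l:order} gives $\dim H_{B^{(i)}}\le\dim H_{B^{(i-1)}}\cdot\dim H_{F_i}$. The product of these inequalities is the inequality in (1), and it is an equality exactly when each of them is. So (1) follows from Theorem \ref{t:main} by induction.

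In (2), $B$ is AS regular by Theorem \ref{t:descent}. A semisimple Hopf algebra acting inner faithfully on a commutative domain is a group algebra \cite[Theorem 1.3]{EW}, so $H_{F_i}=\kk G_i$. By \cite{ST,Che}, $F_i$ is cofree exactly when $G_i$ is generated by pseudo-reflections. Now apply (1). The descriptions of $H$ and of $h_{B^H}=\prod_ih_{F_i^H}$ come from the last part of Theorem \ref{t:main}.
\end{proof}

\begin{example}
Let a reflection group $G$ act on a polynomial ring $A$. Let $\sigma$ be a linear automorphism of $A$ that normalizes $G$, and suppose that $\sigma^r$ centralizes $G$. Give the algebra $H=\kk G\otimes\kk^{\mathbb Z_r}$ the smash coproduct
\[
\Delta(g)=\sum_jgp_j\otimes\sigma^{-j}g\sigma^j,\qquad\Delta(p_j)=\sum_ip_i\otimes p_{j-i},
\]
where the $p_j$ are the primitive idempotents of $\kk^{\mathbb Z_r}$. Then $H$ acts on $B=A[t;\sigma]$, with $g\cdot at^n=g(a)t^n$ and with $p_j$ projecting onto the terms with $n\equiv j \pmod r$. By Corollary \ref{c:ore} it is a reflection Hopf algebra, with invariants $A^G[t^r;\sigma^r]$. It is neither commutative nor cocommutative if $G$ is nonabelian and $\sigma$ does not centralize $G$.
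\end{example}

\begin{example}\label{x:zappa}
Let $B$ have generators $x_1,x_2,y_1,y_2$ and relations
\[
x_1x_2=x_2x_1,\qquad y_1y_2=y_2y_1,\qquad y_ix_j=x_{3-j}y_{3-i}.
\]
This algebra comes from a solution of the Yang--Baxter equation, as in \cite{Cra}. In the basis $x_1\pm x_2$, $y_1\pm y_2$ it is a skew polynomial ring, and it is an extension of $\kk[x_1,x_2]$ with fibre $\kk[y_1,y_2]$. In $\mathbb Z_2^4\rtimes S_4$ put $a_j=(e_j,(34))$ and $b_i=(e_{2+i},(12))$. The groups $K=\langle a_1,a_2\rangle$ and $L=\langle b_1,b_2\rangle$ are isomorphic to $\mathbb Z_2^2$ and meet trivially, and $b_ia_j=a_{3-j}b_{3-i}$. So $G=KL$ has order $16$ and grades $B$, with $x_j\in B_{a_j}$ and $y_i\in B_{b_i}$. It is a dual reflection group by Theorem \ref{t:main}. Neither factor is normal, since $b_1a_1b_1^{-1}=a_2b_2b_1\notin K$ and $a_1^{-1}b_1a_1=a_1a_2b_2\notin L$.
\end{example}

\section{Limits of the theorems}\label{s:limits}

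In this section we test the hypotheses. The first example shows that in (E) the fibre must be an algebra, and that ``domain'' cannot be weakened to ``prime''.

\begin{example}
Let $B=\kk\langle u,v\rangle/(u^2-v^2)$, a noetherian AS regular domain. Grade it by the cyclic group $\langle c\rangle$ of order four, with $u\in B_c$ and $v\in B_{c^{-1}}$. The element $z=u^2$ is central, and the alternating words in $u$ and $v$ form a basis of $B$ over $\kk[z]$. Since $z^2=(uv)(vu)=(vu)(uv)$, the identity component is the polynomial ring $\kk[uv,vu]$. So $B$ is cofree and $\dim H_B=4$.

The algebra $B$ is an extension of $A=\kk[z]$ whose fibre $F=\kk\langle u,v\rangle/(u^2,v^2)$ is prime. Here $\dim H_A=2$ and $\dim H_F=4$, so \eqref{e:order} fails.

The algebra $B$ is also free on both sides over $A=\kk[u]$, and $B/A_+B$ has Hilbert series $(1-s)^{-1}$, as for an Ore extension. But $A_+B$ is not two-sided. Now $H_A=H_B$, although $B/A_+B$ is graded nontrivially. So the order formula fails again.
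\end{example}

Flatness is needed in Theorem \ref{t:heredity}(1). The reflection $x\mapsto-x$ of $\kk[x,y]$ acts by $-1$ on both generators of the polynomial subalgebra $\kk[x,xy]$, which is therefore not cofree.

Two conclusions of \cite{AE} do not extend beyond group gradings. The first is that, for algebras generated in degree one, $\delta\ne0$ forces $A$ to have invariants of degree one. The second is that the covariant ring $B/(B^H_+)$ of an iterated Ore extension has an Ext-algebra of polynomial growth.

\begin{example}\label{x:s3}
Let $\omega$ be a primitive cube root of unity, and let $S_3$ act on $A=\kk[x,y]$ by $(x,y)\mapsto(\omega x,\omega^2y)$ and $(x,y)\mapsto(y,x)$. The derivation with $\delta(x)=y^2$ and $\delta(y)=x^2$ is equivariant, so $S_3$ acts on $B=A[t;\delta]$ fixing $t$. By Corollary \ref{c:ore}, $B^{S_3}=\kk[xy,x^3+y^3][t;\delta]$ is AS regular, although $A$ has no invariants of degree one. The two-sided ideal generated by $B^{S_3}_+$ contains $t$ and $xy$, hence also $[t,x]=y^2$ and $[t,y]=x^2$. So the covariant ring is $\kk[x,y]/(x,y)^2$, whose Ext-algebra is free on two generators. Thus the Hopf version of \cite[Question 0.7]{KKZ} has a negative answer for a group algebra. An earlier covariant ring that is not Frobenius appears in \cite[Example 4.2]{KZ}.
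\end{example}

\begin{remark}
We leave two questions open.

The first is whether \eqref{e:star} can be removed from Theorem \ref{t:descent}. It can if $S$ is Auslander--Gorenstein, since then $R$ is Auslander--Gorenstein by \eqref{e:base}, and hence AS Gorenstein by \cite[Theorem 6.3]{Lev}. Finite global dimension of $R$ alone is not enough. Rogalski and Sierra constructed noetherian connected graded algebras of global dimension four that are not AS Gorenstein \cite{RS}.

The second is whether, for AS regular $H$-domains and arbitrary $H$, the isomorphism \eqref{e:module} alone implies the equivalence in Theorem \ref{t:main}. We have proved this for $H=\kk^G$. For general $H$ we have shown that it implies the necessity of \eqref{e:order}, but we use (E) or (T) to transfer cofreeness.
\end{remark}

\end{document}
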